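\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newcommand{\crig}{c_{\rm r}}
\newcommand{\crec}{c_{\rm rec}}
\newcommand{\cconf}{c_{\rm conf}}
\newcommand{\ag}{\operatorname{ag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Shattering without rigidity in random hypergraph colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $q$-colourings of a random $k$-uniform hypergraph at edge densities below the rigidity threshold, where almost no vertex is frozen. We prove that the solution space breaks apart strictly before this threshold. On an interval of densities, a typical colouring lies in an exponentially small cluster which is cut off from all other colourings by a linear distance and a linear energy barrier, although almost every vertex can be recoloured inside the cluster.

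We also prove that the break occurs strictly after the tree reconstruction threshold, in the following sense. Slightly above that threshold, a typical colouring is still joined to an uncorrelated one by a sequence of proper colourings with sublinear steps. So the confinement of colourings is a phase transition distinct from both reconstruction and rigidity. In the planted model the three thresholds are distinct for all $q\geq2$ and $k\geq3$. The results hold in the random colouring model for all $q,k\geq3$ except $q=k=3$.
\end{abstract}

\section{Introduction}

The cavity method of statistical physics predicts that the solution space of a random constraint satisfaction problem changes in two stages as the density grows \cite{KMRSZ,GDSZ}. First it splits into exponentially many clusters, at a density given by the \emph{reconstruction threshold} of a random tree. Later, at the \emph{rigidity threshold}, a typical cluster acquires frozen variables. Both transitions have been proposed as the reason why algorithms fail.

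The second stage is well understood. For hypergraph colouring, Ayre and Greenhill \cite{AG} located the rigidity threshold exactly, following Molloy \cite{Molloy} and Molloy and Restrepo \cite{MR}. Frozen variables trap a solution near its starting point. This leaves two basic questions. Can a solution be trapped when nothing is frozen? If so, does trapping begin at the reconstruction threshold? We show that the answers are yes and no, respectively.

A \emph{$q$-colouring} of a hypergraph on $[n]$ is a map $\sigma:[n]\to[q]$ with no monochromatic edge. Let $\mathcal H(n,k,cn)$ be a uniformly random $k$-uniform hypergraph on $[n]$ with $\lfloor cn\rfloor$ edges. In the \emph{random colouring model} we draw this hypergraph, conditioned on being $q$-colourable, and then a uniformly random $q$-colouring $\sigma$ of it. In the \emph{planted model} we first draw a uniformly random map $\sigma$, and then $\lfloor cn\rfloor$ distinct edges uniformly among those which are not monochromatic.

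\textbf{Notation.} Asymptotics are as $n\to\infty$ with $q,k,c$ fixed, and w.h.p.\ means with probability $1-o(1)$. For maps $\sigma,\tau$, let $\sigma\Delta\tau$ be the set on which they differ, and let $\ag(\sigma,\tau)=1-|\sigma\Delta\tau|/n$ be their \emph{agreement}. Independent random maps have agreement close to $1/q$. Paths, cycles and trees in a hypergraph are those of its incidence graph, and their length is their number of hyperedges.

\begin{definition}
A \emph{walk} is a sequence of maps $[n]\to[q]$ in which consecutive maps differ at one vertex. Its \emph{height} is the largest number of monochromatic edges under any of its maps. An \emph{$\ell$-sequence} is a sequence of $q$-colourings in which consecutive colourings differ at no more than $\ell$ vertices. A vertex is \emph{$\ell$-frozen} in $\sigma$ if no $\ell$-sequence starting at $\sigma$ changes its colour.
\end{definition}

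We now recall the two known thresholds. Let $q\geq2$ and $k\geq3$, and let $\lambda$ be the positive solution of
\begin{equation}\label{lambda}
e^\lambda-1=(q-1)(k-1)\lambda .
\end{equation}
The rigidity threshold $\crig$, and the proportion $\rho$ of vertices which freeze there, are
\begin{equation}\label{crig}
\crig=\frac{q^{k-1}-1}{k}\cdot\frac{\lambda}{\rho^{k-1}},\qquad \rho=(1-e^{-\lambda})^{q-1}.
\end{equation}
Since $(q-1)(k-1)>e-1$ we have $\lambda>1$. Hence $\rho\geq1-(q-1)e^{-\lambda}>1/2\geq1/q$.

Next, take a random tree in which each vertex has $\mathrm{Po}(ck)$ child edges, each containing $k-1$ new vertices. Colour the root uniformly. Then colour the new vertices of each edge uniformly, subject to the edge not being monochromatic. \emph{Reconstruction fails} at $c$ if the law of the root colour, given the tree and the colours at depth $r$, converges in probability to the uniform law as $r\to\infty$. Otherwise reconstruction \emph{holds}. The reconstruction threshold $\crec>0$ is the infimum of the densities at which it holds.

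\begin{theorem}\label{main}
Let $q\geq2$ and $k\geq3$. The following hold in the planted model.
\begin{enumerate}
\item[\emph{(a)}] For every $\eta>0$ there is $\epsilon>0$ such that if $c\geq\crig-\epsilon$, then w.h.p.\ every walk from $\sigma$ of height at most $\epsilon n$ ends at a map $\tau$ with $\ag(\sigma,\tau)\geq\rho-\eta$.
\item[\emph{(b)}] There is $\epsilon>0$ such that if $c\leq\crec+\epsilon$, then for every $\eta>0$, w.h.p.\ some $n^{1/3}$-sequence from $\sigma$ ends at a colouring $\tau$ with $|\ag(\sigma,\tau)-1/q|\leq\eta$.
\end{enumerate}
\end{theorem}

Say that $\sigma$ is \emph{$\delta$-confined} if every $\delta n$-sequence from $\sigma$ keeps agreement at least $1/q+\delta$ with $\sigma$. Adding edges which respect $\sigma$ preserves this property. Define the \emph{confinement threshold} $\cconf$ as the infimum of the densities at which, for some $\delta>0$, the planted colouring is w.h.p.\ $\delta$-confined.

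\begin{corollary}\label{three}
For all $q\geq2$ and $k\geq3$,
\[ \crec<\cconf<\crig . \]
\end{corollary}

In particular, on an interval of densities the root of the tree can be reconstructed although it is not frozen. The next theorem describes the solution space of the random hypergraph itself.

\begin{theorem}\label{shatter}
Let $q,k\geq3$ with $(q,k)\neq(3,3)$. For $c\leq\crig$, Theorem~\ref{main} also holds in the random colouring model. Moreover, there is $\epsilon>0$ such that for every $c\in(\crig-\epsilon,\crig)$ there is $\delta>0$ for which w.h.p.\ the $q$-colourings of $\mathcal H(n,k,cn)$ can be partitioned into regions as follows.
\begin{enumerate}
\item[\emph{(i)}] Colourings in different regions differ at more than $\delta n$ vertices, and every walk between them has height greater than $\epsilon n$.
\item[\emph{(ii)}] All but a $o(1)$ fraction of the colourings lie in regions which each contain at most an $e^{-\delta n}$ fraction of the colourings.
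\item[\emph{(iii)}] All but a $o(1)$ fraction of the colourings have only $o(n)$ vertices which are $1$-frozen.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that the solution space shatters in the sense of Achlioptas and Coja-Oghlan \cite{ACO}. Part (iii) is from \cite{AG} and is included for contrast. Vertices can be recoloured individually, but the changes needed for different vertices are incompatible with each other.

We do not determine the value of $\cconf$. Theorem~\ref{main}(b) shows that the cluster of a typical colouring is wide, but not that there is only one cluster. The proofs use $k\geq3$, so they do not cover graphs.

Section~\ref{outline} deduces our results from two propositions, which are proved in Sections~\ref{critical} and~\ref{beyond}.

\section{Related work}

Achlioptas and Coja-Oghlan \cite{ACO} proved shattering for graph colouring, $k$-SAT and hypergraph $2$-colouring when the number of colours or the constraint size is large. Their densities agree with the rigidity threshold to first order. Montanari, Restrepo and Tetali \cite{MRT} showed that the reconstruction threshold has the same first-order behaviour in a broad class of problems. Estimates of this precision cannot put the transitions in order. We know of no earlier proof that typical colourings are cut off by a linear distance at a density below the rigidity threshold.

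The closest result is due to Sly and Zhang \cite{SZ}. For graph colouring with sufficiently many colours, they proved that reconstruction on the tree begins strictly before freezing. They noted that this suggests a phase with unfrozen clusters in the random graph. Theorem~\ref{shatter} establishes such a phase for hypergraphs. Our argument runs in the other direction, from the geometry to the tree, and needs no large parameter. Cavity predictions for $\crec$ and $\crig$ appear in \cite{GDSZ,BS}.

Such a separation does not hold for every problem. For random linear equations, clustering and freezing begin together \cite{AM,IKKM}. There, two admissible changes to a solution can always be combined. Our proof exploits the failure of this property for colourings.

It is often conjectured that clustering begins exactly at the reconstruction threshold; see \cite{Sly,SZ}. Theorem~\ref{main}(b) shows that this is false for hypergraphs if clusters are taken to be mutually correlated sets of colourings at linear distance from all other colourings. It is consistent with the definition used in \cite{KMRSZ}, which allows clusters to be joined through atypical solutions. At lower densities, Anastos and Frieze \cite{AF} proved connectivity results for large $q$, and Galanis and Zhang \cite{GZ} recently gave a sampling algorithm for random graphs which reaches the reconstruction threshold to first order.

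We use the stripping process of \cite{MR,AG}, and our count of chains adapts their count of flippable sets. The large forced sets of Section~\ref{forced} reflect the divergence of rearrangement sizes at $\crig$ predicted by Semerjian \cite{Sem}. The estimate \eqref{decay} is in the style of Montanari and Semerjian \cite{MS}, and repairing a colouring on small components goes back to Beck \cite{Beck}. We pass between the two models using the contiguity theorem of \cite{AG}; see also \cite{CKM}.

\section{Outline of the argument}\label{outline}

Call $\sigma$ \emph{balanced} if each class $V_\gamma=\sigma^{-1}(\gamma)$ has size within $n^{3/5}$ of $n/q$. In the \emph{Poisson model} of density $c$, each $k$-set which is not monochromatic under $\sigma$ appears as an edge $\mathrm{Po}(p_c)$ times, independently, where
\[ p_c=\frac{cn}{(1-q^{1-k})\binom nk}. \]
Unless stated otherwise $\sigma$ is uniformly random, and so w.h.p.\ balanced. Then w.h.p.\ there are $cn+o(n)$ edges and none is repeated.

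The main step is to show that a linear barrier is already present at the critical density.

\begin{proposition}\label{barrier}
For every $\eta>0$ there is $\epsilon>0$ such that, in the Poisson model of density $\crig$, w.h.p.\ every walk from $\sigma$ of height at most $\epsilon n$ keeps agreement at least $\rho-\eta$ with $\sigma$.
\end{proposition}

The idea is as follows. To move far from $\sigma$, a walk must at some time change many long chains of vertices, each vertex making room for the previous one. At $\crig$ the expected number of such chains does not grow with their length, so families of chains have little entropy. But each chain forces a much larger set of other vertices to change. Two of these forced vertices then complete a monochromatic edge.

Call a density \emph{mobile} if the conclusion of Theorem~\ref{main}(b) holds, for every $\eta>0$, in the Poisson model of that density.

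\begin{proposition}\label{mobile}
\emph{(i)} If reconstruction fails at $c_0$ then $c_0$ is mobile.

\emph{(ii)} For every $c_1<\crig$ there is $\epsilon>0$ such that, if $c_0\leq c_1$ and reconstruction fails at $c_0$, then $c_0+\epsilon$ is mobile.
\end{proposition}

We also use a standard consequence of the Chernoff bound: for every $\epsilon>0$ there is $\delta>0$ such that w.h.p.\ every set of at most $\delta n$ vertices meets at most $\epsilon n$ edges. Changing one vertex at a time then gives the following.

\begin{fact}\label{interpolate}
For every $\epsilon>0$ there is $\delta>0$ such that w.h.p.\ any two colourings which differ at no more than $\delta n$ vertices are joined by a walk of height at most $\epsilon n$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{three}]
Let $3\epsilon$ be the constant given by Proposition~\ref{barrier}, and let $c\geq\crig-\epsilon$. We can couple the Poisson model of density $\crig$ with the planted model so that w.h.p.\ all but $2\epsilon n$ edges of the former belong to the latter. This proves (a). Since $\rho>1/q$, Fact~\ref{interpolate} now gives $\cconf<\crig$.

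Proposition~\ref{mobile}(i) gives $\crec\leq\cconf$, so $\crec<\crig$. We may therefore apply Proposition~\ref{mobile}(ii) with $c_1=\crec$ and with $c_0<\crec$ close to $\crec$. It yields a mobile density $c'>\crec$. For $c<c'$ the planted model can be coupled to lie w.h.p.\ inside the Poisson model of density $c'$. This proves (b), and hence $\crec<\cconf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shatter}]
First we check that $\crig<(q^{k-1}-1)\ln q$. Put $m=(q-1)(k-1)\geq6$. The number $\lambda$ minimises $x/(1-e^{-x})^m$ over $x>0$. Taking $x=1+\ln m$ gives
\[ \lambda/\rho^{k-1}\leq1.47\,(1+\ln m)<k\ln q . \]
The last inequality holds for $(q,k)=(4,3)$ and $(3,4)$, and persists when $q$ or $k$ increases.

Let $Z_q$ be the number of $q$-colourings of $\mathcal H(n,k,cn)$. We use the following known results, valid for $q,k\geq3$ and $c<(q^{k-1}-1)\ln q$.
\begin{itemize}
\item Every event which holds w.h.p.\ in the planted model holds w.h.p.\ in the random colouring model, and w.h.p.\ $Z_q\geq e^{-o(n)}\E Z_q$ \cite[Theorems 1.3 and 1.4]{AG}.
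\item Among overlap matrices with all row and column sums $1/q$, the exponential growth rate of the expected number of pairs of colourings is maximised only at the constant matrix, where it equals that of $(\E Z_q)^2$. See \cite{DFG} and \cite[Section 4.3]{AG}.
\end{itemize}
The first of these transfers Theorem~\ref{main}. Fix $\eta<\rho-1/q$ and take $\epsilon$ from Theorem~\ref{main}(a). Put two colourings in the same region if a walk of height at most $\epsilon n$ joins them. Then (i) follows from Fact~\ref{interpolate}.

For fixed $\xi>0$, the expected number of colourings with a class size outside $(1/q\pm\xi)n$ is $e^{-\Omega(n)}\E Z_q$. If $\xi$ is small then, by the second result and continuity, the expected number of pairs of the remaining colourings with agreement at least $\rho-\eta$ is $e^{-\Omega(n)}(\E Z_q)^2$. So w.h.p.\ only an $e^{-\Omega(n)}$ fraction of all pairs of colourings have such agreement. Theorem~\ref{main}(a) and Markov's inequality give (ii). Part (iii) is \cite[Theorem 1.2(b)]{AG}.
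\end{proof}

\section{The critical core}\label{critical}

In this section we prove Proposition~\ref{barrier}. We work in the Poisson model with a fixed balanced $\sigma$.

\subsection{The stripping process}\label{strip}

A \emph{move} of a vertex $v$ is a pair $(v,\gamma)$ with $\gamma\neq\sigma(v)$, and $\gamma$ is its \emph{target}. A \emph{blocker} of this move is a set $b\subseteq V_\gamma$ such that $b\cup\{v\}$ is an edge. As $k\geq3$, an edge supplies a blocker to at most one move. So the blockers of different moves form independent Poisson processes. Each has total mean $\alpha+o(1)$, where $\alpha=ck/(q^{k-1}-1)$.

A move is \emph{open relative to} a set $Y$ if each of its blockers meets $Y$. The following is immediate.

\begin{fact}\label{open}
Let $\tau$ be any map. If $v\in\sigma\Delta\tau$ lies in no edge which is monochromatic under $\tau$, then $(v,\tau(v))$ is open relative to $\sigma\Delta\tau$.
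\end{fact}

Let $W_0=\emptyset$, and let $W_{t+1}\supseteq W_t$ be the set of vertices having a move which is open relative to $W_t$. We call $W_t\setminus W_{t-1}$ \emph{layer $t$}. The vertices which lie in no layer form the core studied in \cite{AG}. Define
\[ g(x)=\bigl(1-e^{-\alpha x^{k-1}}\bigr)^{q-1},\qquad \rho_0=1,\qquad\rho_{t+1}=g(\rho_t). \]

\begin{lemma}\label{layers}
Fix $T$. Given $W_1,\dots,W_T$, the blockers of different vertices are independent. Those of $v$ are conditioned only on the following event: for each $t\leq T$, the vertex $v$ has a move open relative to $W_{t-1}$ if and only if $v\in W_t$. Edges which supply no blocker are unconditioned. Moreover, w.h.p.\ $|V_\gamma\setminus W_t|=\rho_tn/q+o(n)$ for all $\gamma$ and all $t\leq T$.
\end{lemma}

\begin{proof}
The event that $W_1,\dots,W_T$ take given values is the intersection over $v$ of the stated events. This proves the claims about independence. It follows that, given $W_1,\dots,W_t$ of the stated sizes, the vertices outside $W_t$ stay outside $W_{t+1}$ independently, each with probability $\rho_{t+1}/\rho_t+o(1)$. Induction and the Chernoff bound give the last claim.
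\end{proof}

The positive fixed points of $g$ correspond to the solutions $x>0$ of $x/(1-e^{-x})^{(q-1)(k-1)}=\alpha$. So there are none for $c<\crig$, and $\rho$ is the only one for $c=\crig$. For the rest of this section let $c=\crig$. Then $\rho_t$ decreases to $\rho$, and $\alpha\rho^{k-1}=\lambda$. Put
\[ A=\frac{(k-1)\lambda}{\rho},\qquad B=\frac1\rho\Bigl(k-2+\frac{q-2}{q-1}\Bigr),\qquad a=\frac{2B}{A-B}. \]
We have $A>B>0$ because $\lambda>1$, and \eqref{lambda} gives
\begin{equation}\label{marginal}
\frac{A}{e^\lambda-1}=\frac1{(q-1)\rho}.
\end{equation}

\begin{lemma}\label{asym}
As $t\to\infty$ we have $B(\rho_t-\rho)\sim a/t$ and $A(\rho_{t-1}-\rho_t)\sim(a+2)/t^2$.
\end{lemma}

\begin{proof}
By \eqref{marginal}, $g'(\rho)=(q-1)\rho A/(e^\lambda-1)=1$. Differentiating $\ln g'$ gives
\[ g''(\rho)=\frac{(q-2)A}{e^\lambda-1}-A+\frac{k-2}{\rho}=B-A. \]
So $u_t=\rho_t-\rho$ satisfies $u_{t+1}=u_t-\frac12(A-B)u_t^2+O(u_t^3)$. Hence $u_t\sim2/((A-B)t)$ and $u_{t-1}-u_t\sim2/((A-B)t^2)$. Finally, $2A/(A-B)=a+2$.
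\end{proof}

\subsection{Counting chains}

Let $L$ be a large constant and set
\[ T=L^2,\qquad y=L^{-3.1},\qquad h=\lfloor L^{0.9}\rfloor . \]
For the rest of Section~\ref{critical}, the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $q$ and $k$, and $n$ is large in terms of $L$. We condition on sets $W_1,\dots,W_T$ with the sizes given in Lemma~\ref{layers}.

Call a blocker \emph{deep} if it avoids $W_{T-1}$. The moves of vertices outside $W_T$ are independent. For each of them, the deep blockers form a Poisson process conditioned to be nonempty, and the other blockers are unconditioned.

Suppose that $Y\supseteq W_{T-1}$ and $|Y\setminus W_{T-1}|\leq2n/L$. Then $|V_\gamma\setminus Y|=(1+O(1/L))\rho n/q$. For a given move with target $\gamma$ and a given $u\in V_\gamma$, the unconditioned mean numbers of blockers are therefore
\begin{equation}\label{rates}
\begin{aligned}
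\lambda+O(1/L)\quad&\text{for those avoiding $Y$},\\
(1+O(1/L))Aq/n\quad&\text{for those consisting of $u$ and $k-2$ vertices outside $Y$}.
\end{aligned}
\end{equation}

\begin{definition}
A \emph{chain} is a sequence $v_0,\dots,v_L$ of distinct vertices outside $W_T$ with $\sigma(v_i)\neq\sigma(v_{i+1})$ for $i<L$. Its \emph{moves} are the pairs $(v_i,\sigma(v_{i+1}))$. A \emph{frame} $(\cP,D)$ consists of a set $D$ of at most $n/L^5$ vertices and a family $\cP$ of at most $yn$ disjoint chains which avoid $D$.
\end{definition}

Given $(\cP,D)$, let $Z_0$ consist of $W_T$, $D$ and the vertices of the chains. Obtain $Z_{j+1}$ from $Z_j$ by adding every vertex having a move open relative to $Z_j$. Write
\[ Z=Z_L,\qquad z=|Z\setminus W_{T-1}|/n . \]
The frame is \emph{admissible} if $z\leq2/L$ and, for every chain and every $i<L$, the move $(v_i,\sigma(v_{i+1}))$ is open relative to $Z$ and has a blocker which contains $v_{i+1}$ and avoids $W_T$.

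Fix a frame. The set $Z$ is determined by the deep blockers of the vertices outside $Z_0$, so it is independent of the blockers of the chain moves. Suppose that $z\leq2/L$, and put $\nu=(q-1)\rho n/q$. A blocker containing $v_{i+1}$ meets $Z$. So by \eqref{marginal} and \eqref{rates}, each chain move independently meets its two requirements with probability at most
\[ w:=(1+O(1/L))\,\frac{Aq}{n}\cdot\frac{e^{-\lambda}}{1-e^{-\lambda}}=\frac{1+O(1/L)}{\nu}. \]
Thus
\begin{equation}\label{adm}
\Pb[(\cP,D)\text{ is admissible}\mid Z]\leq w^{L|\cP|}.
\end{equation}

There are at most $n\bigl((1+O(1/L))\nu\bigr)^L=O(n\nu^L)$ chains, and $\exp(O(L^{-5}\ln L)n)$ choices of $D$. Therefore
\begin{equation}\label{count}
\sum_{(\cP,D)}w^{L|\cP|}\leq e^{O(L^{-5}\ln L)n}\sum_{m\leq yn}\frac{(O(n))^m}{m!}\leq\exp\bigl(O(L^{-3.1}\ln L)\,n\bigr).
\end{equation}
So a union bound over admissible frames can exclude any event which costs a further factor $\exp(-\Omega(n/L^3))$.

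\begin{lemma}\label{closure}
W.h.p.\ every admissible frame has $z<1/L$.
\end{lemma}

\begin{proof}
By \eqref{adm} and \eqref{count}, it suffices to prove that $\Pb[z\geq1/L]\leq\exp(-\Omega(n/L^3))$ for a fixed frame. Put $Z_{-1}=W_{T-1}$ and $N_j=|Z_j\setminus Z_{j-1}|$. Layer $T$ has $O(n/L^4)$ vertices, so $N_0\leq2yLn$. Stop the process once $N_0+\dots+N_j\geq n/L$, and set the later $N_j$ to zero.

Given $Z_0,\dots,Z_j$, the moves of the vertices outside $Z_j$ are independent, and each is conditioned only on not being open relative to $Z_{j-1}$. Suppose that we have not stopped. By \eqref{marginal} and \eqref{rates}, such a move with target $\gamma$ is open relative to $Z_j$ with probability at most
\[ (1+O(1/L))\,|V_\gamma\cap(Z_j\setminus Z_{j-1})|/\nu . \]
There are at most $(1+O(1/L))\nu$ such moves for each $\gamma$. So $N_{j+1}$ is a sum of independent indicators with mean at most $\mu N_j$, where $\mu=1+O(1/L)$. For $s\geq0$, the conditional expectation of $e^{sN_{j+1}}$ is therefore at most $\exp(\mu(e^s-1)N_j)$.

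Define $s_L=\theta$ and $s_j=\theta+\mu(e^{s_{j+1}}-1)$. While $s_{j+1}\leq1/L$ we have $s_j\leq\theta+(1+O(1/L))s_{j+1}$. Hence we can choose $\theta=\Omega(L^{-2})$ so that all $s_j\leq1/L$. Backward induction gives $\E\exp(\theta\sum_jN_j)\leq e^{s_0N_0}\leq e^{2yn}$. By Markov's inequality,
\[ \Pb[z\geq1/L]\leq\exp(2yn-\theta n/L)=\exp(-\Omega(n/L^3)).\qedhere \]
\end{proof}

\subsection{Forced vertices}\label{forced}

Fix a frame. The following terms describe what must happen if its chain moves are made and no vertex outside $Z$ changes.
\begin{itemize}
\item An \emph{heir} of a move is a vertex $u\notin D$ which is the only vertex of $Z$ in some blocker of the move.
\item A vertex is \emph{determined} if exactly one of its moves is open relative to $Z$. We call this its \emph{open move}.
\item The \emph{forced} vertices form the smallest set which contains the heirs of all chain moves, and the heirs of the open move of each of its determined members.
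\item A \emph{conflict} is an edge consisting of two forced determined vertices whose open moves have the same target $\gamma$, and $k-2$ vertices of $V_\gamma\setminus Z$.
\end{itemize}

\begin{lemma}\label{conflict}
W.h.p.\ every admissible frame with $|\cP|\geq yn/2$ has a conflict.
\end{lemma}

\begin{proof}
Fix a frame with $|\cP|\geq yn/2$ and expose the deep blockers of all vertices outside $W_T$. These determine $Z$ and whether the frame is admissible. Assume that it is. By \eqref{adm} and \eqref{count}, it suffices to find a conflict with conditional probability $1-\exp(-\Omega(n/L^3))$. Give each vertex in layer $t$ the \emph{weight} $t^{7/4}$.

\medskip\noindent\emph{Step 1: heirs of the chains.}
Some colour $\gamma$ is the target of $\Omega(yLn)$ chain moves. By Lemma~\ref{asym}, there are $\Omega(n/h)$ vertices of $V_\gamma\setminus D$ in the layers between $h/2$ and $h$. Blockers containing these vertices are not deep. So by \eqref{rates}, each of them is an heir of a chain move with probability $\Omega(yL)$, independently. Note that $yL/h\geq L^{-3}$. With probability $1-\exp(-\Omega(n/L^3))$ we therefore obtain forced vertices in $W_h$ of total weight at least $M$, where
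\[ M=\Theta(yLh^{3/4}n). \]

\noindent\emph{Step 2: an exploration.}
Declare these vertices \emph{active}. We will fix a small constant $\xi>0$ and then a large constant $t_0$, both depending only on $q$ and $k$, and take $L$ large in terms of them.

While some active vertex lies outside $W_{t_0}$, choose one, $v$, in the highest possible layer. Expose its blockers and deactivate it. If $v$ is determined, activate the heirs of its open move. These heirs lie in lower layers than $v$, so the blockers of active vertices are always unexposed. Initially and after each step, if the total active weight exceeds $2M$, deactivate vertices until it lies in $[M,2M]$.

Layer $s\leq h$ has $\Omega(n/s^2)$ vertices of each colour, and at most $2Ms^{-7/4}$ active vertices. So, within each colour of this layer, the proportion of vertices which are active or in $D$ is
\begin{equation}\label{used}
O(yLh+h^2L^{-5})=O(L^{-0.1}/h).
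\end{equation}

Consider a step in which $v$ lies in layer $t$, where $t_0<t\leq h$. Condition on the first of its moves, $(v,\gamma)$, which is open relative to $W_{t-1}$. Its blockers which meet $W_{t-2}$ are unconditioned. It has at least one blocker which avoids $W_{t-2}$ and meets layer $t-1$. Choose one of these at random and call it $b$. Say that the step \emph{succeeds} if $v$ is determined, $b$ contains only one vertex of $Z$, and that vertex is neither active nor in $D$.

In each colour, the set $Z\setminus W_{t-2}$ has relative size $\rho_{t-2}-\rho+O(1/L)$. In the next two estimates we omit factors which tend to $1$ as $t_0,L\to\infty$. The probability that one of the other $q-2$ moves of $v$ is open relative to $Z$ is at most
\[ (q-2)\frac{A(\rho_t-\rho)}{e^\lambda-1}=\frac{q-2}{q-1}\cdot\frac{\rho_t-\rho}{\rho}. \]
The probability that $b$ contains a second vertex of $Z$ is at most $(k-2)(\rho_t-\rho)/\rho$. These bounds sum to $B(\rho_t-\rho)$. By Lemma~\ref{asym} and \eqref{used}, the step fails with probability
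\[ \pi\leq(a+\xi)/t . \]

Let $Y$ be the total weight of the inactive heirs of $(v,\gamma)$ in $W_{t-2}$. This is independent of whether the step succeeds. By \eqref{rates}, each vertex of $(V_\gamma\cap W_{t-2})\setminus D$ is an heir with probability $(1+O(1/L))Aq/n$, independently. By \eqref{used} and Lemma~\ref{asym},
\[ \E Y\geq(1-O(1/h))\sum_{s\leq t-2}A(\rho_{s-1}-\rho_s)s^{7/4}\geq\bigl(\tfrac43(a+2)-\xi\bigr)t^{3/4}. \]

\noindent\emph{Step 3: the weight is not lost.}
Let $X$ be the change in active weight in this step, before any reduction to $[M,2M]$. Always $X\geq-t^{7/4}$. On success $v$ is replaced by a vertex of layer $t-1$, so $X\geq Y-\frac74t^{3/4}$.

Put $\theta=\xi h^{-7/4}$ and $x=\theta t^{7/4}\leq\xi$. As $\theta Y$ is a sum of independent terms in $[0,\xi]$, we have $\E e^{-\theta Y}\leq\exp(-(1-\xi)\theta\,\E Y)$. Also $\frac43(a+2)-\frac74>a+\frac12$. So for small $\xi$ and large $t_0$,
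\[ \E e^{-\theta X}\leq\pi e^x+(1-\pi)e^{-(a+1/2)x/t}\leq1 . \]

Thus $\exp(-\theta\cdot\text{active weight})$ is a supermartingale between reductions. The weight is at least $M$ at the start and after each reduction, and there are at most $n$ steps. By optional stopping, the probability that the weight ever falls below $M/2$ is at most
\[ (n+1)e^{-\theta M/2}=\exp(-\Omega(yLn/h))=\exp(-\Omega(n/L^3)). \]
Otherwise the exploration ends with $\Omega(M)$ active vertices, all forced and all in $W_{t_0}$.

\medskip\noindent\emph{Step 4: a conflict.}
Expose the blockers of these vertices. Each is determined with probability $\Omega(1)$, independently, since each of its other $q-2$ moves has a blocker avoiding $Z$ with probability $\Omega(1)$. With probability $1-e^{-\Omega(M)}$ we obtain a set $U$ of $\Omega(M)$ forced determined vertices which have a common colour under $\sigma$ and a common target $\gamma$.

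There are $\Omega(M^2n^{k-2})$ sets consisting of two vertices of $U$ and $k-2$ vertices of $V_\gamma\setminus Z$. If $k\geq4$, such a set supplies no blocker. If $k=3$, it supplies a blocker which is not deep to a vertex outside $Z$. In either case it has been neither conditioned on nor exposed. So the probability that none of these sets is an edge is
\[ \exp(-\Omega(M^2/n))=\exp(-\Omega(L^{-2.85}n)). \]
This completes the proof.
\end{proof}

\subsection{The barrier}

\begin{proof}[Proof of Proposition~\ref{barrier}]
Take $L\geq1/\eta$ large and put $\epsilon=1/(2kL^5)$. Assume the conclusions of Lemmas~\ref{closure} and~\ref{conflict}. Assume also, as holds w.h.p., that all degrees are at most $\ln n$ and that at most $\ln n$ vertices lie on cycles of length at most $L$.

Let $\tau$ be a map with at most $\epsilon n$ monochromatic edges. Let $D$ be the set of vertices which lie in such an edge or on a cycle of length at most $L$. Then $|D|\leq n/L^5$. A \emph{$\tau$-chain} is a chain avoiding $D$ such that, for each $i<L$, we have $\tau(v_i)=\sigma(v_{i+1})$ and some blocker of $(v_i,\tau(v_i))$ contains $v_{i+1}$ and avoids $W_T$. Let $\cP$ be any inclusion-maximal family of disjoint $\tau$-chains, and define $Z$ and $z$ from $(\cP,D)$ as before. We claim that
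\begin{equation}\label{cover}
\sigma\Delta\tau\subseteq Z .
\end{equation}

Suppose that $v_0\in\sigma\Delta\tau$ lies outside $Z_L$. Given $v_i\in\sigma\Delta\tau$ outside $Z_{L-i}$ with $i<L$, the move $(v_i,\tau(v_i))$ has a blocker avoiding $Z_{L-i-1}$. Since $v_i\notin D$, this blocker contains some $v_{i+1}\in\sigma\Delta\tau$, by Fact~\ref{open}. The vertices $v_0,\dots,v_L$ all avoid $Z_0$. They are distinct, since a first repetition would close a cycle of length at most $L$. So they form a $\tau$-chain disjoint from those in $\cP$. This contradicts maximality and proves \eqref{cover}.

Now suppose that $|\cP|\leq yn$ and $z\leq2/L$. By \eqref{cover} and Fact~\ref{open}, the frame $(\cP,D)$ is admissible. The same two statements show by induction that every forced vertex lies in $\sigma\Delta\tau$, and that $\tau$ gives each forced determined vertex the target of its open move. A conflict would therefore be monochromatic under $\tau$. This is impossible, as forced vertices avoid $D$. Lemmas~\ref{closure} and~\ref{conflict} now give
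\begin{equation}\label{gap}
|\cP|\leq yn\ \text{ and }\ z\leq2/L\qquad\Longrightarrow\qquad|\cP|<yn/2\ \text{ and }\ z<1/L .
\end{equation}

Follow a walk from $\sigma$ of height at most $\epsilon n$. Initially $\cP=\emptyset$ and $z=\rho_{T-1}-\rho_{T+L}+o(1)<1/L$. When a vertex $v$ changes colour, update $D$, delete the members of $\cP$ which are no longer $\tau$-chains, and extend the rest to a maximal family.

The set $D$ changes only at $v$ and its neighbours, and each deleted chain contains one of these vertices. Each added chain contains one of them or meets a deleted chain. Hence $\cP$ and $Z_0$, and therefore $Z$, change by only polylogarithmically many elements. By induction, both sides of \eqref{gap} hold throughout the walk. By \eqref{cover}, every map on the walk has agreement at least $1-|Z|/n\geq\rho-1/L$ with $\sigma$.
\end{proof}

\section{Beyond reconstruction}\label{beyond}

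In this section we prove Proposition~\ref{mobile}. We run a Markov chain on the colourings of a hypergraph below the reconstruction threshold, and repair each of its states so as to respect some extra edges.

\subsection{Repairing a colouring}

Fix $c_1<\crig$, and let $c_0\leq c_1$ and $\epsilon\leq1$. Let $H_0$ be the Poisson model of density $c_0$ with colouring $\sigma$. Independently, let $H'$ contain each $k$-set $\mathrm{Po}(p_\epsilon)$ times, whether or not it is monochromatic. Put $G=H_0\cup H'$.

Let $\ell=\lceil\beta\ln n\rceil$. Call $G$ \emph{tame} if each ball of radius $3\ell$ has at most $n^{1/3}$ vertices and at most one cycle. By standard branching process and first moment estimates, we can fix $\beta=\beta(q,k)>0$ so that $G$ is w.h.p.\ tame.

Define the layers of $(H_0,\sigma)$ as in Section~\ref{strip}. For a constant $T$ to be chosen, let $R$ be the set of vertices which lie outside $W_T$ or in an edge of $H'$. Call a vertex \emph{close} if it is within distance $T$ of $R$ in $G$. This property is determined by the ball of radius $2T$ around the vertex.

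\begin{lemma}\label{paths}
There are $T$ and $\epsilon>0$, depending only on $q,k,c_1$, with the following property. For every balanced $\sigma$, the probability that $G$ is tame and has a path of length $\ell$ through close vertices is $O(n^{-2})$.
\end{lemma}

\begin{proof}
We first work in the limiting tree. This is the coloured tree of density $c_0$ from the introduction, where each vertex also has a Poisson number of \emph{extra} child edges, with mean $O(\epsilon)$ and with uniform colours. Adding edges preserves closeness, so we may assume that $c_0=c_1$. Since $c_1<\crig$ we have $\rho_t\to0$. As $g(x)=O(x^2)$, it follows that $\rho_t\leq\exp(-\Omega(2^t))$. Below, $C$ denotes constants which depend only on $q,k,c_1$.

The expected number of paths of length $j$ from the root is at most $C^j$. Along such a path each edge is extra with probability $O(\epsilon)$, independently, and independent copies of the tree hang from the vertices of its edges. Call a step \emph{downward} if it goes from parent to child in a hanging tree. From any vertex, at most $2k$ paths of each length end with a step which is not downward. Indeed, such a path can only climb to the given path and follow it in one of two directions, before its last step.

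Suppose that $u\notin W_T$. Then $u$ has a blocker outside $W_{T-1}$, each vertex of which has a blocker outside $W_{T-2}$, and so on. No edge is used twice, because an edge supplies a blocker to only one move. After $k$ steps we have at least $2^k>2k$ paths from $u$. One of them ends with a downward step, at a vertex which survives $T-k$ rounds of stripping in its own subtree. Hence a vertex of the given path is close with probability at most
\[ \pi=C^T(\epsilon+\rho_{T-k}). \]

Record the colours in each edge by their differences modulo $q$ from the colour of its parent. These records are independent, and closeness depends on the colours only through them. So closeness is independent for vertices spaced $5T$ apart on the path. The expected number of paths of length $j$ from the root through close vertices is thus at most $(C\pi^{1/(5T)})^j$. Choose $T$ large, and then $\epsilon$ small, so that this is at most $n^{-5}$ for $j=\lfloor\ell/(3k)\rfloor$.

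Let $\mathcal E$ be the event that $G$ has a vertex whose ball of radius $j+2T$ is a tree with at most $n^{1/3}$ vertices, and which starts a path of length $j$ through close vertices. As $\sigma$ is balanced, any coloured tree of this size occurs at a given vertex with probability at most $(1+O(n^{-2/5}))^{n^{1/3}}$ times its limiting probability given the root colour. Hence $\Pb[\mathcal E]=O(n^{-4})$.

Finally, suppose that $G$ is tame and has a path of length $\ell$ through close vertices. If the ball of radius $3\ell$ around its first vertex is a tree, then $\mathcal E$ holds. Otherwise delete an edge $f$ of the unique cycle in this ball. The path vertices within distance $2T$ of $f$ form at most $2k$ intervals of bounded length, and all the others remain close. So $G-f$ satisfies $\mathcal E$. Because the edges form a Poisson process of total mean $O(n)$, the expected number of edges $f$ for which $G-f$ satisfies $\mathcal E$ is $O(n)\Pb[\mathcal E]$. The lemma follows.
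\end{proof}

Fix these $T$ and $\epsilon$. Call a colouring $\sigma$ of $H_0$ \emph{good} if $G$ is tame and has no path of length $\ell$ through close vertices. Let $U$ consist of $R$ and, for each $t\leq T$, the vertices of layer $t$ within distance $T+1-t$ of $R$. All vertices of $U$ are close. The \emph{pieces} are the components of the hypergraph on $U$ whose edges are the sets $e\cap U$ of size at least two, for $e\in G$. Each edge of $G$ meets at most one piece.

\begin{lemma}\label{repair}
If $\sigma$ is good then $G$ has a $q$-colouring which agrees with $\sigma$ outside $U$.
\end{lemma}

\begin{proof}
Each $v\in U$ has a move $(v,\gamma_v)$ which is open relative to $U$ in $H_0$. If $v\in R$ then all its neighbours lie in $U$, so any move will do. Otherwise $v$ lies in a layer $t\leq T$. Its neighbours in $W_{t-1}$ then lie in $U$, so we may take a move open relative to $W_{t-1}$.

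We colour each $v\in U$ from the list $\{\sigma(v),\gamma_v\}$. An edge with at most one vertex in $U$ belongs to $H_0$, and cannot become monochromatic by the choice of $\gamma_v$. It remains to treat each piece separately.

Since $\sigma$ is good, a piece lies in a ball of radius $\ell$ and has at most one cycle. Repeatedly remove from it an edge which has a vertex in no other remaining edge. Later we restore these edges in reverse order, each time colouring that vertex differently from another vertex of the edge.

What remains has no edges, or is a single cycle whose edges $e\cap U$ have size two. In the second case each such $e$ has a vertex outside $U$, as $k\geq3$. Orient the cycle, and colour the head of each edge differently from that outside vertex.
\end{proof}

For good $\sigma$, define $\Phi(\sigma)$ by taking on each piece the lexicographically first assignment which leaves no edge meeting the piece monochromatic. For other colourings of $H_0$ put $\Phi(\sigma)=\sigma$.

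Suppose that two good colourings differ only within a bounded distance of a vertex $v$. Then so do their sets $U$. Their images under $\Phi$ therefore differ only within distance $\ell+O(1)$ of $v$, and so at no more than $n^{1/3}$ vertices.

\subsection{Decorrelation}

\begin{proof}[Proof of Proposition~\ref{mobile}]
We prove (ii). For (i), use the same argument with $H'$ empty and $\Phi$ the identity; each step then changes only polylogarithmically many vertices.

Let $\Lambda(\sigma)$ be the expected number of edges of $H_0$ given $\sigma$. We draw $\sigma$ with probability proportional to $e^{\Lambda(\sigma)}$. For uniform $\sigma$, the difference $\max\Lambda-\Lambda(\sigma)$ has bounded expectation. So the new law has bounded density with respect to the uniform law, and the same events hold w.h.p.\ under both. Under the new law, $\sigma$ given $H_0$ is uniform on the $q$-colourings of $H_0$.

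Let $H$ consist of $H_0$ and the edges of $H'$ which are not monochromatic under $\sigma$. Given $\sigma$, this is the Poisson model of density $c_0+\epsilon$.

Fix large integers $r$ and $s$, and put $N=sn$. Starting at $\sigma_0=\sigma$, run the following Markov chain for $N$ steps. Choose a uniformly random vertex $v$, and resample the colours at distance less than $r$ from $v$ in $H_0$, uniformly subject to giving a colouring of $H_0$. Each triple $(H_0,H',\sigma_i)$ has the same law, and $\sigma_i$ is unbalanced with probability $\exp(-\Omega(n^{1/5}))$. By Lemma~\ref{paths}, w.h.p.\ all of $\sigma_0,\dots,\sigma_N$ are good.

In that case $\Phi(\sigma_0),\dots,\Phi(\sigma_N)$ is an $n^{1/3}$-sequence for $G$, and hence for $H$. We can also pass from $\sigma$ to $\Phi(\sigma)$ one piece at a time. At each stage every edge is coloured as in $\sigma$ or as in $\Phi(\sigma)$, so this too is an $n^{1/3}$-sequence for $H$.

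It remains to estimate $\ag(\sigma,\Phi(\sigma_N))$. Condition on $H_0$ and $H'$, and work in $L^2$ of the uniform measure on the colourings of $H_0$. Let $E_v$ be the orthogonal projection given by resampling around $v$. The transition operator $P=n^{-1}\sum_vE_v$ satisfies $0\preceq P\preceq I$ and $I-E_v\preceq n(I-P)$. Also $n(1-x)x^{4N}\leq1/s$ for $x\in[0,1]$. For every function $\phi$ with $\|\phi\|\leq1$, it follows that
\begin{equation}\label{decay}
\|P^N\phi\|^2=\langle\phi,P^{2N}\phi\rangle\leq\|E_v\phi\|+\|(I-E_v)P^{2N}\phi\|\leq\|E_v\phi\|+s^{-1/2}.
\end{equation}

Put $\phi_{v,\gamma}(\tau)=\mathbf 1\{\tau(v)=\gamma\}-1/q$. Then
\[ \ag(\sigma,\Phi(\sigma_N))-\frac1q=\frac1n\sum_{v,\gamma}\phi_{v,\gamma}(\sigma_0)\,\mathbf 1\{\Phi(\sigma_N)(v)=\gamma\}. \]
By reversibility, the conditional second moment of this quantity is at most
\[ n^{-2}\sum_{v,\gamma,v',\gamma'}\|P^N(\phi_{v,\gamma}\phi_{v',\gamma'})\|. \]
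If $v'$ is at distance at least $r$ from $v$ then $\|E_v(\phi_{v,\gamma}\phi_{v',\gamma'})\|\leq\|E_v\phi_{v,\gamma}\|$. The expected proportion of other pairs is $o(1)$.

The ball of radius $r$ around $v$ in $(H_0,\sigma)$ converges in law to the first $r$ levels of the coloured tree of density $c_0$. Reconstruction fails at $c_0$, so $\E\|E_v\phi_{v,\gamma}\|^2\to0$ as $n\to\infty$ and then $r\to\infty$. By \eqref{decay}, we can make
\[ \limsup_{n\to\infty}\,\E\bigl[(\ag(\sigma,\Phi(\sigma_N))-1/q)^2\bigr] \]
arbitrarily small by choosing $r$ and $s$ large. The event that the required sequence exists does not depend on $r$ or $s$. By Markov's inequality, it holds w.h.p.
\end{proof}

\end{document}
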